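\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\zd}{\ZZ^d}\newcommand{\sd}{\mathbb S^d}
\newcommand{\G}{\Gamma}\newcommand{\OG}{\Omega_\Gamma}
\newcommand{\gG}{\langle\Gamma\rangle}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\U}{\mathsf U}\newcommand{\PG}{\mathsf P_\Gamma}
\newcommand{\m}{\mathsf m}\newcommand{\h}{\mathsf h}
\newcommand{\be}{\mathbf e}\newcommand{\om}{\omega}
\DeclareMathOperator{\cov}{cov}\DeclareMathOperator{\supp}{supp}
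\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Error Terms and Exceptional Periods]
{Sharp Error Terms, Toral Polynomials, and Periodic Points of Algebraic
$\mathbb Z^d$-actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lind, Schmidt, and Verbitskiy proved that the growth rate of periodic
components of a cyclic algebraic $\zd$-action converges to its entropy
if the unitary variety has dimension at most $d-2$. We show that the
error is then $O(1/\gG)$, where $\gG$ is the length of the shortest
period. We next drop the hypothesis on the variety. The error becomes
$O(\log\gG/\gG)$, apart from a term that tends to zero unless certain
finite quotient groups are nearly cyclic. Both rates are best possible.
We also show that convergence can fail only along families of lattices
with polylogarithmic counting function. Whether it can fail at all remains
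open; we prove that this is equivalent to a problem on small sums of roots
of unity.
\end{abstract}

\maketitle

\section{Introduction}

Let $R_d=\ZZ[u_1^{\pm1},\dots,u_d^{\pm1}]$ and let $\fa$ be a nonzero
ideal of $R_d$. Multiplication by the monomials $u^m$ on $R_d/\fa$
dualizes to an action $\alpha_\fa$ of $\zd$ by automorphisms of a compact
abelian group, called a \emph{cyclic algebraic $\zd$-action}. We write
$\alpha_f$ when $\fa=(f)$. If $f$ is the greatest common divisor of
$\fa$, then by \cite{LSW} the entropy of $\alpha_\fa$ is the logarithmic
Mahler measure
\[
 \h(\alpha_\fa)=\m(f)=\int_{\sd}\log|f|,
\]
where $\mathbb S$ is the unit circle and $\sd$ carries normalized Haar
measure. The \emph{unitary variety} $\U(\fa)$ is the set of common zeros
of $\fa$ in $\sd$. A nonzero polynomial $f$ is \emph{atoral} if
$\dim\U(f)\le d-2$, and \emph{toral} otherwise; see
\cite[Prop.~2.2]{LSV}.

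For a subgroup $\G\subset\zd$ of finite index, let $\gG$ be the least
maximum norm $\|m\|$ of a nonzero $m\in\G$. Let $\PG(\alpha_\fa)$ be the
number of connected components of the group of points fixed by $\G$. We
study the error
\[
 D_\G(\fa)=\frac1{|\zd/\G|}\log\PG(\alpha_\fa)-\h(\alpha_\fa).
\]
Its upper limit as $\gG\to\infty$ is zero \cite[Thm.~21.1]{Sch}, and one
expects that
\begin{equation}\label{eq:limit}
 D_\G(\fa)\to0\quad\text{as }\gG\to\infty.
\end{equation}
For $d=1$ this is a consequence of a theorem of Gelfond. For $d\ge2$ there
are two main results.

\begin{theorem}[Lind, Schmidt, and Verbitskiy \cite{LSV}]\label{th:LSV}
If $\dim\U(\fa)\le d-2$, then \eqref{eq:limit} holds.
\end{theorem}

\begin{theorem}[Dimitrov \cite{Dim}]\label{th:Dim}
For every nonzero $\fa$, \eqref{eq:limit} holds along the subgroups
$\G=n\zd$.
\end{theorem}

Dimitrov and Habegger \cite[Thm.~1.2]{DH} proved the Riemann sum form of
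Theorem~\ref{th:LSV} with an error $O(\gG^{-\kappa})$, for some
$\kappa>0$ depending on the polynomial. As noted in \cite{Dim},
Theorem~\ref{th:Dim} can also be derived from Habegger's counting theorem
\cite{Hab}.

To state our result, let $\Lambda_g$ be the smallest primitive sublattice
of $\zd$ containing all differences of elements of the support of $g$.
Let $\Lambda_1,\dots,\Lambda_s$ be those lattices $\Lambda_g$ of rank at
least $2$ for which $g$ is a toral irreducible factor of $\gcd\fa$.
(When $d=2$, each of them is $\ZZ^2$.) Let $N_i$ be the order and $n_i$
the exponent of the group $\Lambda_i/(\Lambda_i\cap\G)$, and put
\[
 \theta(\G)=\sum_{i=1}^s\frac{\varphi(n_i)}{N_i},
\]
where $\varphi$ is Euler's function.

\begin{theorem}\label{th:main}
Let $\fa$ be a nonzero ideal of $R_d$. There are constants $A$ and $C$
such that the following hold for finite-index subgroups $\G$ with
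$\gG\ge2$.
\begin{enumerate}
\item If $\dim\U(\fa)\le d-2$, then $|D_\G(\fa)|\le C/\gG$.
\item With no hypothesis on $\U(\fa)$,
\[
 -C\,\frac{\log\gG}{\gG}-C\,\theta(\G)\le D_\G(\fa)\le
 C\,\frac{\log\gG}{\gG}.
\]
\item Each $\Lambda_i$ has a family $\mathcal E_i$ of subgroups, at most
$C(\log x)^A$ of which have index at most $x$ for any $x\ge3$, such that
\eqref{eq:limit} holds along the subgroups $\G$ with
$\G\cap\Lambda_i\notin\mathcal E_i$ for all $i$.
\end{enumerate}
\end{theorem}

The rates $1/\gG$ and $\log\gG/\gG$ cannot be improved
(Section~\ref{sec:examples}). For comparison with (3), a lattice of rank
$r$ has on the order of $x^r$ subgroups of index at most $x$. If
$\G\subset n\zd$, then $n$ divides every invariant factor of
$\Lambda_i\cap\G$ in $\Lambda_i$, so that $\theta(\G)\le s/n$. This gives
a sharp and uniform extension of Theorem~\ref{th:Dim}.

\begin{corollary}\label{cor:div}
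For every nonzero $\fa$ and $n\ge2$ we have $D_\G(\fa)=O(\log n/n)$,
uniformly over all finite-index subgroups $\G\subset n\zd$.
\end{corollary}

We do not prove \eqref{eq:limit} in full. What remains are lattices in
the families $\mathcal E_i$ whose quotient has a cyclic subgroup of
bounded index. Theorem~\ref{th:equiv} identifies the diophantine
statement needed to treat them.

The proof compares $\log\PG$ with a Riemann sum for $\log|f|$, and has to
deal with two sources of error. The first is algebraic, and comes from
the nonprincipal part of $\fa$ and from torsion points on $\U(\fa)$. Le
\cite{Le} showed that such contributions do not affect growth rates, and
we bound them sharply using covolumes. Part (1) then follows from a
quantitative form of the homoclinic argument of \cite{LSV}.

The second source is the set of torsion points at which $f$ is extremely
small but not zero. We show that only boundedly many such points can have
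order dividing a given $n$ (Proposition~\ref{prop:repel}). This is a
power-saving form of the main diophantine result of \cite{Dim}. We also
show that there are only polylogarithmically many of order at most $T$
(Proposition~\ref{prop:polylog}). Habegger's theorem gives
$O(T^\varepsilon)$ here. Cheng \cite{Che} recently obtained a
polylogarithmic bound for the polynomial $1+u+u^{-1}+v+v^{-1}$ and points
of order dividing a given integer.

Our Riemann sums are logarithms of Fuglede--Kadison determinants over the
groups $\zd/\G$. Thus \eqref{eq:limit} is closely related to the
determinant approximation conjecture, which Kammeyer \cite{Kam} has
disproved for general groups.

\section{Riemann sums}

Throughout, $N=|\zd/\G|$ and $\delta=\gG$. The cube
$\{0,\dots,\delta-1\}^d$ embeds in $\zd/\G$, so $N\ge\delta^d$. The
letters $C$ and $c$ denote positive constants that may change from line to
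line. They depend on the polynomials and fixed parameters under
discussion, but never on $\G$. Estimates involving $\delta$ are asserted
for $\delta\ge C$. We write $\|f\|_1$ for the sum of the absolute values
of the coefficients of $f$.

Let $\OG=\{\om\in\sd:\om^m=1\text{ for all }m\in\G\}$. The map
$\be(x)=(e^{2\pi ix_1},\dots,e^{2\pi ix_d})$ identifies $\G^*/\zd$ with
$\OG$, where $\G^*$ is the dual lattice.

\begin{lemma}\label{lem:geom}
For every $\G$ the following hold.
\begin{enumerate}
\item $\G^*$ has a basis $\gamma_1^*,\dots,\gamma_d^*$ with
$\|\gamma_i^*\|\le C/\delta$.
\item There is a primitive $a\in\zd$ such that the subgroup
$\OG\cap\{(t^{a_1},\dots,t^{a_d}):t\in\mathbb S\}$ has index $j$ in $\OG$
with $j\|a\|\le N^{1-1/d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A reduced basis of $\G$ satisfies $\prod\|\gamma_i\|\le CN$, and Cramer's
rule gives (1) for its dual basis. By Minkowski's theorem $\G^*$ contains
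an $x\ne0$ with $\|x\|\le N^{-1/d}$. Write $\RR x\cap\zd=\ZZ a$ and
$\RR x\cap\G^*=\ZZ a/k$. Then $j=N/k$ and $\|a\|/k\le N^{-1/d}$.
\end{proof}

For $0\ne f\in R_d$ and $B>0$ put $\lambda_f=\log(\|f\|_1/|f|)$, which is
nonnegative on $\sd$, and
\[
 S_\G(f)=\sum_{\om\in\OG\smallsetminus\U(f)}\log|f(\om)|,\qquad
 E_\G(f,B)=\sum_{\om\in\OG\smallsetminus\U(f)}
 \bigl(\lambda_f(\om)-B\log\delta\bigr)^+.
\]
If $Y\subset\OG\smallsetminus\U(f)$ is stable under Galois conjugation,
then $\prod_Yf(\om)$ is a nonzero integer. Hence
\begin{equation}\label{eq:liouville}
 \sum_{\om\in Y}\lambda_f(\om)\le|Y|\log\|f\|_1 .
\end{equation}
By Mann's theorem \cite{Man}, the torsion points of $\U(f)$ lie in
finitely many subgroups $H_m=\{z\in\sd:z^m=1\}$ with $m\ne0$. Moreover
\begin{equation}\label{eq:slice}
 |\OG\cap H_m|\le\|m\|N/\delta;
\end{equation}
see \cite[Lemmas 6.6 and 6.8]{LSV}. Thus $|\OG\cap\U(f)|\le CN/\delta$,
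and \eqref{eq:liouville} gives
\begin{equation}\label{eq:additive}
 S_\G(fg)=S_\G(f)+S_\G(g)+O(N/\delta).
\end{equation}

We will use Lawton's inequality \cite[Thm.~1]{Law}: if $q\in\CC[t]$ is
monic with $k\ge2$ nonzero terms, then $\{t\in\mathbb S:|q(t)|\le y\}$ has
measure at most $C_ky^{1/(k-1)}$.

\begin{proposition}\label{prop:riemann}
For every sufficiently large fixed $B$,
\[
 S_\G(f)=N\m(f)-E_\G(f,B)+O(N\log\delta/\delta).
\]
In particular $S_\G(f)\le N\m(f)+CN\log\delta/\delta$.
\end{proposition}

\begin{proof}
We may assume that $|f|$ is not constant on $\sd$. The level sets
$\{|f|=y\}\subset\sd\subset\RR^{2d}$ are then real algebraic sets of
bounded degree and dimension at most $d-1$. By \cite{Won} their
$\rho$-neighborhoods in $\RR^{2d}$ have volume $O(\rho^{d+1})$ for
$\rho\le1$, uniformly in $y$. So their $\rho$-neighborhoods in $\sd$ have
measure $O(\rho)$. By Lemma~\ref{lem:geom}(1), $\sd$ is tiled by the
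$\OG$-translates of a cell of diameter $O(1/\delta)$. Therefore the
proportion of $\OG$ on which $|f|>y$ differs by $O(1/\delta)$ from the
measure of $\{|f|>y\}$.

Put $r=\|f\|_1\delta^{-B}$ and integrate against $dy/y$ over
$[r,\|f\|_1]$. This gives
\[
 \frac1N\sum_{\om\in\OG}\log\max(|f(\om)|,r)
 =\int_{\sd}\log\max(|f|,r)+O(\log\delta/\delta).
\]
Apply Lawton's inequality on the cosets of a fixed circle subgroup on
which the monomials of $f$ are distinct. It shows that $\{|f|\le y\}$ has
measure $O(y^c)$, so the integral is $\m(f)+O(r^c)$. The sum on the left
equals $S_\G(f)+E_\G(f,B)+|\OG\cap\U(f)|\log r$, and the result follows.
\end{proof}

\section{Periodic components and covolumes}

Let $A_\G=\ZZ[\zd/\G]$, with the inner product for which the group
elements are orthonormal. Elements of $A_\G$ are functions on $\OG$. Put
$Z=\OG\cap\U(\fa)$, and let $I(Z)$ be the ideal of elements of $A_\G$
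that vanish on $Z$. The group of $\G$-periodic points is dual to
$A_\G/\fa A_\G$, whose torsion subgroup is $I(Z)/\fa A_\G$. Thus
\begin{equation}\label{eq:index}
 \PG(\alpha_\fa)=[I(Z):\fa A_\G]=\cov(\fa A_\G)/\cov I(Z),
\end{equation}
where $\cov L$ denotes the covolume of a lattice in its real span.

Every subgroup $L\subset\ZZ^N$ has $\cov L\ge1$. If $\pi$ is the
orthogonal projection along a rational subspace $W$, then
$\cov(\pi L)\cov(L\cap W)\le\cov L$, with equality when $W\subset\RR L$.
Taking $W=\RR L_1$ for the second inequality, we obtain
\begin{equation}\label{eq:cov}
 \cov(\pi L)\le\cov L,\qquad \cov(L_1+L_2)\le\cov L_1\cdot\cov L_2 .
\end{equation}
In particular $1\le\PG(\alpha_\fa)\le C^N$, so the estimates in
Theorem~\ref{th:main} are trivial when $\delta$ is bounded.

\begin{lemma}\label{lem:groebner}
If $\fb\subset R_d$ is an ideal with $\gcd\fb=1$, then
$\log\cov(\fb A_\G)\le CN/\delta$.
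\end{lemma}

\begin{proof}
We may assume that $\fb\ne R_d$. Then $\fb_0=\fb\cap\ZZ[u_1,\dots,u_d]$
has height at least $2$. Take a Gr\"obner basis $b_1,\dots,b_k$ of $\fb_0$
over $\ZZ$, with leading terms $c_ju^{a_j}$. Choose a vector $w$ of
positive integer weights such that in each $b_j$ the leading term has
strictly larger weight than all other terms.

We claim that the leading terms have no common factor. Let
$J\subset\ZZ[u,t]$ be the $w$-homogenization of $\fb_0$. Its minimal primes
have height at least $2$ and do not contain $t$, so no prime of height $2$
contains $J+(t)$. Division by the $b_j$ never raises weights, so $J+(t)$ is
generated by $t$ and the leading terms. A common prime factor $q$ would
give $J+(t)\subset(q,t)$, which proves the claim.

Let $\Delta=\{a\in\ZZ_{\ge0}^d:w\cdot a<\delta\}$, and let $L$ consist of
the elements of $\fb_0$ supported in $\Delta$. For $a\in\Delta$ let $c(a)$
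be the greatest common divisor of the $c_j$ with $u^{a_j}\mid u^a$, and
let $\Delta_0$ be the set of $a$ for which there is no such $j$. By the
claim, $c(a)=1$ unless some coordinate of $a$ is $O(1)$, and every point of
$\Delta_0$ has two coordinates that are $O(1)$. So
$|\Delta_0|\le C\delta^{d-2}$.

For each $a\in\Delta\smallsetminus\Delta_0$, the lattice $L$ contains an
element $c(a)u^a+(\text{terms of lower weight})$. No nonzero element of $L$
is supported in $\Delta_0$. Hence $\RR L$ is the graph of a linear map
$\Psi\colon\RR^{\Delta\smallsetminus\Delta_0}\to\RR^{\Delta_0}$. Induction
on the weight shows that $\|\Psi\|\le C^\delta$. Therefore
\[
 \cov L\le(1+\|\Psi\|^2)^{|\Delta_0|/2}
 \prod_{a\in\Delta\smallsetminus\Delta_0}c(a)\le\exp(C\delta^{d-1}).
\]

The set $\Delta$ embeds in $\zd/\G$, and $u^ab_j\in L$ for all $j$ and all
integer points $a\in[0,c\delta]^d$. A maximal packing shows that
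$O(N/\delta^d)$ translates of this cube cover $\zd/\G$. Thus $\fb A_\G$ is
a sum of $O(N/\delta^d)$ isometric copies of $L$, and \eqref{eq:cov}
completes the proof.
\end{proof}

\begin{proposition}\label{prop:compare}
Let $f=\gcd\fa$. Then
$\log\PG(\alpha_\fa)=S_\G(f)+O(N\log\delta/\delta)$. If $f$ is atoral, the
error is $O(N/\delta)$.
\end{proposition}

\begin{proof}
Write $\fa=f\fb$, and let $\pi$ be the orthogonal projection onto
$\RR I(Z)$. It commutes with multiplication by $f$, so
$\fa A_\G=f\cdot\pi(\fb A_\G)$. The determinant of $f$ on $\RR I(Z)$ has
modulus $\prod_{\om\notin Z}|f(\om)|$. By \eqref{eq:liouville} and the
bound $|Z|\le CN/\delta$,
\[
 \log\cov(\fa A_\G)=S_\G(f)+\log\cov\pi(\fb A_\G)+O(N/\delta).
\]
Now $\pi(\fb A_\G)$ has finite index in $\pi A_\G$, which is the dual
lattice of $I(Z)$. Together with \eqref{eq:cov} and
Lemma~\ref{lem:groebner}, this gives
\begin{equation}\label{eq:twosided}
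 -\log\cov I(Z)-CN/\delta\le\log\cov(\fa A_\G)-S_\G(f)\le CN/\delta .
\end{equation}

By \eqref{eq:index} it remains to bound $\cov I(Z)$. Let $\fc\supset\fa$
be the ideal of all polynomials that vanish at the torsion points of
$\U(\fa)$, and let $g=\gcd\fc$. Then $\fc A_\G$ has finite index in
$I(Z)$, so \eqref{eq:twosided} for $\fc$ gives
\[
 \log\cov I(Z)\le S_\G(g)+CN/\delta.
\]
By Mann's theorem $g$ divides a product of binomials $u^m-1$. Hence
$\m(g)=0$, and $S_\G(g)\le CN\log\delta/\delta$ by
Proposition~\ref{prop:riemann}. Also $g$ divides $f$, and every
irreducible factor of $u^m-1$ is toral. So if $f$ is atoral, then $g$ is a
unit and $S_\G(g)=0$.
\end{proof}

\section{Summable homoclinic points}

A summable homoclinic point allows patterns to be glued across gaps of
fixed width \cite[Sec.~5]{LSV}. We use this to bound $\PG$ from both sides.

\begin{theorem}\label{th:atoral}
If $f$ is atoral, then $S_\G(f)=N\m(f)+O(N/\delta)$. Consequently
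$E_\G(f,B)=O(N\log\delta/\delta)$ for all sufficiently large $B$.
\end{theorem}

\begin{proof}
The second assertion follows from the first and
Proposition~\ref{prop:riemann}. By \eqref{eq:additive} we may assume that
$f$ is irreducible, and by Proposition~\ref{prop:compare} it is enough to
estimate $\PG(\alpha_f)$. By \cite[Prop.~2.2 and Lemma~3.1]{LSV} there are
$g\in R_d\smallsetminus(f)$ vanishing on $\U(f)$ and $w\in\ell^1(\zd,\RR)$
with $f*w=g$. Put $w'=g*w$ and $K=\|f\|_1+1$, and fix $r$ such that
\[
 2K\sum_{\|m\|>r}|w'_m|<1/\|f\|_1 .
\]

With the basis from Lemma~\ref{lem:geom}(1), let
\[
 Q=\{m\in\zd:0\le\gamma_i^*\cdot m<1\ \text{for all }i\},\quad
 S=\{m\in\zd:\rho\le\gamma_i^*\cdot m\le1-\rho\ \text{for all }i\}.
\]
Then $Q$ is a fundamental domain for $\G$. We choose $\rho=O(1/\delta)$
so that $S$ has distance greater than $r$ from $\zd\smallsetminus Q$. Put
$S'=\{m:m+\supp f\subset S\}$. The homomorphism
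$m\mapsto\gamma_i^*\cdot m$ from $\zd/\G$ to $\RR/\ZZ$ takes a nonzero
value of size $O(1/\delta)$, so its image has order at least $c\delta$. It
follows that $N-|S'|\le CN/\delta$.

Let $L=fR_d\cap\ZZ^S$. Since Newton polytopes add and $S$ is the set of
integer points of a convex set, $L$ has the basis $\{u^mf:m\in S'\}$. Let
$\mathcal V$ be a maximal subset of $\ZZ^S\cap[-K,K]^S$ whose elements are
pairwise incongruent modulo $L$. We claim that for every $k\ge1$,
\begin{equation}\label{eq:chain}
 e^{|S'|\m(f)}\le\cov L\le|\mathcal V|\le
 \mathsf P_{k\G}(\alpha_f)^{1/k^d}.
\end{equation}

For the first inequality, apply the Gram--Schmidt process to the basis of
$L$ in lexicographic order. Each resulting vector is $fp$, where $p$ is a
real Laurent polynomial with leading coefficient $1$. By Jensen's
inequality its length is at least $e^{\m(f)+\m(p)}\ge e^{\m(f)}$.

For the second, consider the image of $[0,1]^S+f\cdot[0,1]^{S'}$ in
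$\RR^S/L$. Its volume is $\cov L$ times the volume of the orthogonal
projection of the unit cube onto $L^\perp$. The latter is the sum of the
absolute values of the maximal minors of an orthonormal basis of
$L^\perp$, and so is at least $1$. The image is covered by the images of
the cubes $v+[0,1)^S$ with $v\in\mathcal V$, so its volume is at most
$|\mathcal V|$.

For the third, form the $|\mathcal V|^{k^d}$ arrays of period $k\G$ that
carry a translate of an element of $\mathcal V$ on each set $S+\gamma$,
$\gamma\in\G$, and vanish elsewhere. Their products with $g$, viewed in
$A_{k\G}$, vanish on $\Omega_{k\G}\cap\U(f)$. By \eqref{eq:index} it
suffices to show that these products are distinct modulo $fA_{k\G}$.

Let $v$ be the difference of two such arrays, and suppose that $g*v=f*y$
for a periodic integer array $y$. Then $w'*v=g*y$ is integral. Let $v_0$
be the restriction of $v$ to $S$. By the choice of $r$, the array $w'*v_0$
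differs by less than $1/\|f\|_1$ from $w'*v$ on $Q$, and from $0$ off $Q$.
So $w'*v_0=z+\eta$ with $z\in R_d$ and $\|\eta\|_\infty<1/\|f\|_1$. The
integer array $g^2v_0-fz=f*\eta$ has entries of modulus less than $1$, and
hence is zero. Thus $f$ divides $v_0$, and so $v_0=0$ by the definition of
$\mathcal V$. The same argument applies on each $S+\gamma$, so $v=0$. This
proves \eqref{eq:chain}.

Taking $k=1$ gives $\log\PG(\alpha_f)\ge N\m(f)-CN/\delta$. Letting
$k\to\infty$, and using Propositions~\ref{prop:riemann}
and~\ref{prop:compare}, gives $\log\cov L\le N\m(f)$. Finally, $fA_\G$ is
generated by an isometric copy of $L$ and $N-|S'|$ translates of $f$. So
\eqref{eq:index} and \eqref{eq:cov} give
$\log\PG(\alpha_f)\le N\m(f)+CN/\delta$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
Let $\fa=(2,u_1-1)$ and $\G=n\zd$. Then $\U(\fa)$ is empty, the entropy is
zero, and $\PG=2^{n^{d-1}}$. Thus $D_\G(\fa)=(\log2)/n$, so the rate in
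Theorem~\ref{th:main}(1) is best possible.
\end{example}

\begin{example}
Let $f=(u_1-1)^2$ and $\G=n\zd$. The torsion subgroup of
$\ZZ[u]/((u-1)^2,u^n-1)$ has order $n$, so $D_\G=(\log n)/n$.

Now let $f=u_1^4-u_1^3-u_1^2-u_1+1$. Its roots are
$\tau,\tau^{-1},\xi,\bar\xi$, where $\tau>1$ and $\xi\in\mathbb S$ has
infinite order. Then $nD_\G=2\log|\xi^n-1|+O(1)$. By Dirichlet's theorem
this is at most $-2\log n+O(1)$ for infinitely many $n$. In both cases
$\theta=0$. So the logarithm is needed on both sides of
Theorem~\ref{th:main}(2), and in Corollary~\ref{cor:div}.
\end{example}

\begin{example}
The toral polynomial $f=3-u-u^{-1}-v-v^{-1}$ was left open in
\cite[Example~4.4]{LSV}. For $\G=a\ZZ\times b\ZZ$ we have
$\theta(\G)\le1/\gcd(a,b)$, so \eqref{eq:limit} holds along these
subgroups when $\gcd(a,b)\to\infty$, however slowly. It also holds along
arbitrary subgroups whose index $N$ satisfies $\varphi(N)/N\to0$. By part
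(3), it holds along all subgroups once we discard a family with
$O((\log x)^A)$ members of index at most $x$.
\end{example}

\section{Exceptional torsion points}\label{sec:exceptional}

In this section $d\ge2$, and $f\in R_d$ is irreducible with
$\Lambda_f=\zd$. For a proper nonempty subset $I$ of $\supp f$, let $f_I$
be the corresponding subsum of $f$. Comparison of Newton polytopes shows
that $f$ does not divide $f_I$. By \cite[Lemma~2.6]{LSV}, the set
$\U(f)\cap\U(f_I)$ therefore has dimension at most $d-2$. Writing
$f^*(u)=f(u^{-1})$, we conclude that
\[
 \Phi=\prod_I\,(ff^*+f_I^{}f_I^*)
\]
is atoral, with $\U(\Phi)\subset\U(f)$. Put $\lambda=\lambda_f$ and
$\mu=\lambda_\Phi$. For every $I$,
\begin{equation}\label{eq:mu}
 |f|^2+|f_I|^2\ge ce^{-\mu}\quad\text{on }\sd.
\end{equation}
Theorem~\ref{th:atoral} controls $\mu$, and our task is to compare
$\lambda$ with it.

\begin{lemma}\label{lem:sublevel}
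For $y\ge0$, at most $CN(e^{-cy}+N^{-1/d})$ points of
$\OG\smallsetminus\U(f)$ satisfy $\lambda-\mu\ge y$.
\end{lemma}

\begin{proof}
We may assume that $y$ is large. Then \eqref{eq:mu} gives
$|f|\le Ce^{-y}|f_I|$ at these points, for every $I$. Take $a$ and $j$ from
Lemma~\ref{lem:geom}(2). Then $\OG$ is the union of $j$ cosets
$\{\om_0t^a:t^{N/j}=1\}$. Let $I$ be the set of $m\in\supp f$ that maximize
$a\cdot m$; it is a proper subset since $\Lambda_f=\zd$.

The leading coefficient of $q(t)=f(\om_0t^a)$ is $f_I(\om_0)$, and $|f_I|$
is constant on the coset. If this coefficient is zero, the coset
contributes nothing. Otherwise the set of $t\in\mathbb S$ with
$|q(t)|\le Ce^{-y}|f_I(\om_0)|$ consists of $O(\|a\|)$ arcs, whose total
measure is $O(e^{-cy})$ by Lawton's inequality. So each coset contributes
$O(e^{-cy}N/j+\|a\|)$ points.
\end{proof}

\begin{lemma}\label{lem:ax}
Let $x(t)$ be a nonconstant real-analytic semialgebraic arc in $\RR^d$.
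Partition $\supp f$ into classes $I$ according to the function
$m\cdot x(t)$ modulo constants, and choose $m_I\in I$. Then there are at
least two classes, and the functions $e^{2\pi i\,m_I\cdot x(t)}$ are
linearly independent over $\CC$.
\end{lemma}

\begin{proof}
The first claim holds because $\Lambda_f=\zd$. By Ax's theorem \cite{Ax},
the Zariski closure of the arc $\be(x(t))$ is a coset of a subtorus. The
$m_I$ are distinct characters of this subtorus.
\end{proof}

For $X\subset\RR^d$, let $X^{\rm alg}$ be the union of the connected
semialgebraic subsets of $X$ of positive dimension. We use the following
case of Habegger's theorem \cite[Thm.~2]{Hab}. If $X$ is compact and
subanalytic and $\varepsilon>0$, then there are $C$ and $\vartheta>0$ such
that, for all $T\ge1$ and $\ell\ge1/\vartheta$, at most $CT^\varepsilon$
rational points of height at most $T$ are within $T^{-\ell}$ of $X$ but not
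within $T^{-\vartheta\ell}$ of $X^{\rm alg}$.

\begin{lemma}\label{lem:habegger}
For every $\varepsilon>0$ there is a $C_1\ge1$ such that, for $T\ge2$, all
but $O(T^\varepsilon)$ torsion points $\om\notin\U(f)$ of order at most $T$
satisfy $\lambda(\om)\le C_1(\mu(\om)+\log T)$.
\end{lemma}

\begin{proof}
Let $X=\{x\in[0,1]^d:f(\be(x))=0\}$, which we may assume to be nonempty.
By Lemma~\ref{lem:ax}, some $f_I\circ\be$ vanishes on any given nonconstant
analytic semialgebraic arc in $X$. Such arcs are dense in $X^{\rm alg}$, so
$\Phi\circ\be$ vanishes on $X^{\rm alg}$.

Write $\om=\be(x)$ with $x\in[0,1)^d$. By the \L ojasiewicz inequality, $x$
is within $Ce^{-c\lambda(\om)}$ of $X$. We may assume that
$\lambda(\om)/\log T$ is large. Then $x$ is within $T^{-\ell}$ of $X$ for
some $\ell=2^k/\vartheta$, with $k\ge0$ an integer and $\ell\log T$
comparable to $\lambda(\om)$. By \eqref{eq:liouville} we have
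$\lambda(\om)\le CT$, so only $O(\log T)$ values of $k$ occur. For each of
them, all but $O(T^{\varepsilon/2})$ of the points $x$ are within
$T^{-\vartheta\ell}$ of $X^{\rm alg}$. For these points
$\mu(\om)\ge\vartheta\ell\log T-C\ge c\lambda(\om)-C$.
\end{proof}

At a slightly smaller scale there are far fewer exceptions. The next proof
follows the inductive scheme of Pila and Wilkie \cite{PW} and uses the
determinant method of \cite{BP}. A Wronskian takes the place of the
\L ojasiewicz inequality.

We need two further results. The first is the parametrization lemma of
Binyamini, Novikov, and Zak \cite[\S1.2]{BNZ}. It says that a restricted
sub-Pfaffian subset of $[0,1]^k$ of dimension $l$, bounded format, and
degree $D$ lies within $h$ of a union of images of maps
$(0,1)^l\to[0,1]^k$ whose derivatives up to order $r$ are bounded by $1$,
and that the number of maps is bounded by a polynomial in $D$, $r$, and
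$\log(1/h)$. The second is Mahler's bound $|P(\pi)|\ge H^{-C}$ for nonzero
integer polynomials $P$ of bounded degree and height at most $H$, where
$H\ge2$ \cite{Mah1}.

\begin{proposition}\label{prop:polylog}
There are $A$ and $C$ such that, for $T\ge3$, at most $C(\log T)^A$ torsion
points $\om$ of order at most $T$ satisfy
\[
 |f(\om)|<\exp\bigl(-C(\log T)^A\bigr)\min_I|f_I(\om)|.
\]
\end{proposition}

\begin{proof}
Call a quantity \emph{moderate} if it is at most $C(\log T)^C$. Put
$F=f\circ\be$ and $F_I=f_I\circ\be$. Let $\mathcal X$ be the set of
rational $x\in[0,1)^d$ with common denominator at most $T$ and
$|F(x)|<e^{-M}\min_I|F_I(x)|$. Here $M$ is a moderate number that is chosen
last; no other bound below depends on it.

A \emph{$k$-stratum} is a set that, after a permutation of the coordinates,
has the form
\[
 V=\{y\in(-1,2)^d:p_i(y)=0\ne\partial_ip_i(y)\text{ for }k<i\le d\},
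\]
where $p_i\in\ZZ[y_1,\dots,y_i]$ has moderate degree and moderate
logarithmic height. The cube $(-1,2)^d$ is a $d$-stratum, and a $0$-stratum
has moderately many points. So it suffices to show, for a $k$-stratum $V$
with $k\ge1$, that $\mathcal X\cap V$ is covered by moderately many
$(k-1)$-strata.

The functions $y_1,\dots,y_k$ are local coordinates on $V$. Call the curves
in $V$ on which $y_1,\dots,y_{k-1}$ are constant \emph{leaves}. For each
set of functions $e^{2\pi i\,m\cdot y}$ with $m\in\supp f$, form the
Wronskian $W$ along the leaves with respect to $y_k$. Let $\Sigma\subset V$
be the set of points at which $|F|$, or one of the functions $|W|$, has a
strict local minimum along the leaf. This set is defined by a formula of
bounded length in polynomials of moderate degree and the restricted sine
and cosine. Hence it has bounded format and moderate degree
\cite[\S\S2--3]{BNZ}. It meets each leaf in a countable set, so
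$\dim\Sigma\le k-1$.

\emph{Step 1. If $\log(1/h)$ is moderate and $M$ is large enough, then
every $x\in\mathcal X\cap V$ is within $h$ of $\Sigma$.}

Parametrize the leaf through $x$ as $x(t)$, where $t=y_k-x_k$. The numbers
$\partial_ip_i(x)$ are nonzero rationals of moderate logarithmic height. So
there is a moderate $M_1$ such that, for complex $|t|\le e^{-M_1}$, the
function $x(t)$ is holomorphic, $\|x(t)-x\|<1$, and no $\partial_ip_i$
vanishes at $x(t)$. With the classes from Lemma~\ref{lem:ax}, say $\nu$ in
number,
\[
 F(x(t))=\sum_Ic_Ie^{2\pi i\,m_I\cdot x(t)},\qquad|c_I|=|F_I(x)|.
\]
Put $\sigma=\max|c_I|>0$. The Wronskian $W$ of these $\nu$ exponentials is
not identically zero. If it vanishes at $t=0$, then $x\in\Sigma$.

Otherwise $W(0)$ is a root of unity times a polynomial in $2\pi i$ of
bounded degree, whose coefficients are rationals of moderate logarithmic
height. By Mahler's bound $\log(1/|W(0)|)$ is moderate. By Cramer's rule,
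some Taylor coefficient of $F(x(t))$ of order less than $\nu$ has modulus
at least $e^{-M_2}\sigma$, with $M_2$ moderate. Cauchy's estimate for the
remainder now shows that the maximum of $|F(x(t))|$ on each of $[0,\rho]$
and $[-\rho,0]$ is at least
\[
 ce^{-M_2}\sigma\rho^{\nu-1}-C\sigma(\rho e^{M_1})^\nu
 \qquad(0<\rho\le e^{-M_1}/2).
\]
Choose $\rho$, with $\log(1/\rho)$ moderate, so small that this is at least
$\sigma\rho^\nu$ and that $\|x(t)-x\|<h$ for $|t|\le\rho$. If
$e^{-M}\le\rho^\nu$, then $|F(x)|<\sigma\rho^\nu$. So the nonconstant
analytic function $|F(x(t))|^2$ has a strict local minimum in
$(-\rho,\rho)$, as required.

\emph{Step 2. Interpolation.}
Project to the first $k$ coordinates. If $k=1$, the projection of $\Sigma$
has moderately many points. Step 1 with $h=T^{-2}/3$ then leaves moderately
many values of $x_1$, and each of them gives a $0$-stratum.

Suppose that $k\ge2$. Put $K=\lceil C_0(\log T)^{k-1}\rceil$ with $C_0$
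large, and
\[
 J=\binom{K+k}{k},\qquad r=\bigl\lfloor(J/2)^{1/(k-1)}\bigr\rfloor,
 \qquad h=2^{-r}.
\]
Apply the parametrization lemma to the rescaled projection of $\Sigma$, and
cut each domain $(0,1)^{k-1}$ into cubes of side $1/(2dK)$. This gives
moderately many pieces. By Step 1, the projection of each point of
$\mathcal X\cap V$ is within $Ch$ of one of them.

Evaluate the $J$ monomials of degree at most $K$ at any $J$ projected points
near one piece. A monomial composed with the parametrization has
derivatives of order $j\le r$ bounded by $C^KK^j$. By Taylor's formula, the
evaluation matrix therefore differs from a matrix of rank at most
$r^{k-1}\le J/2$ by a matrix with entries $O(C^K2^{-r})$. So its
determinant has modulus at most $J!\,C^{KJ}2^{-rJ/2}$. Since
$r\ge cK^{k/(k-1)}$, this is less than $T^{-KJ}$ when $C_0$ is large. The
determinant is a rational number with denominator at most $T^{KJ}$, and
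hence is zero.

Thus all the points near one piece are zeros of a single nonzero
$p\in\ZZ[y_1,\dots,y_k]$ of degree at most $K$. By Cramer's rule we may
take $p$ of moderate logarithmic height. At each of these points some
partial derivative $p_k$ of $p$, possibly $p$ itself, vanishes while
$\partial_ip_k\ne0$ for some $i\le k$. After renumbering $y_1,\dots,y_k$,
the point lies in the $(k-1)$-stratum defined by $p_k,\dots,p_d$. There are
moderately many choices of $p_k$ and $i$, which completes the induction.
\end{proof}

We next show that exceptional points of the same order repel each other.
Dimitrov \cite{Dim} proved a statement of this kind at the scale
$\exp(-\varepsilon\varphi(n))$ by the Thue--Siegel method. We instead
apply to pairs of points the tools that Dimitrov and Habegger \cite{DH}
use for single points.

Say that a point of $(\CC^\times)^k$ has \emph{rank at most one} if it
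equals $\xi t^a$ with $\xi$ a torsion point, $t\in\CC^\times$, and
$a\in\ZZ^k$. Bombieri, Masser, and Zannier proved that on a subvariety of
codimension at least $2$ defined over $\overline\QQ$, all such points lie
in a finite union of proper algebraic subgroups (\cite[Thm.~4.1]{BMZ}; see
also \cite[Thm.~3.1]{ALS}).

\begin{proposition}\label{prop:repel}
There is a finite union $\mathcal H$ of subgroups $H_m$, $m\ne0$, such that
for every $n$, at most $C$ points $\om\in\sd\smallsetminus\mathcal H$ of
order dividing $n$ satisfy $\lambda(\om)\ge n^{1-1/(3d)}$.
\end{proposition}

\begin{proof}
Let $X\subset(\CC^\times)^d$ be the zero set of $f$. The absolutely
irreducible factors of $f$ are conjugate, so each has a $d$-dimensional
Newton polytope. Thus no component of $X$ is invariant under a nontrivial
subtorus.

Apply the theorem of Bombieri, Masser, and Zannier to $X\times X$, then
again inside each torsion coset that arises, and so on. We obtain finitely
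many pairs $(\mathcal T,Y)$, where $\mathcal T\subset(\CC^\times)^{2d}$ is a
torsion coset and $Y\subset\mathcal T\cap(X\times X)$ is irreducible of
codimension at most $1$ in $\mathcal T$. Every point of $X\times X$ of rank
at most one lies in one of these $Y$. Choose $\mathcal H$ to contain the
torsion points of $X$, and those of each projection $\pi_1\mathcal T$ or
$\pi_2\mathcal T$ that is not all of $(\CC^\times)^d$.

Suppose that both projections of $\mathcal T$ are onto. Then $Y$ is a
component of $\mathcal T\cap\pi_1^{-1}X$. So $Y$ is invariant under the
largest subtorus of the form $\{1\}\times K$ that preserves $\mathcal T$.
By counting dimensions, $\pi_2Y$ is dense in a component of $X$, which is
therefore $K$-invariant. Hence $K$ is trivial, and $\pi_1$ has finite
fibers of constant size on $\mathcal T$.

It therefore suffices to prove the following for large $n$: if $\om$ and
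$\om'$ both satisfy the hypotheses, then $(\om,\om')$ lies in one of the
cosets $\mathcal T$. Indeed, both projections of that coset must be onto,
so a given $\om$ leaves boundedly many choices for $\om'$.

Put $D=n^{1-1/(2d)}$ and $U=n^{1-1/(3d)}$, so that $D\log n=o(U)$. Apply
Lemma~\ref{lem:geom}(2) to the group generated by $(\om,\om')$. Since the
circle subgroup is a direct factor, we can write $(\om,\om')=\xi\tau^a$,
where $\tau\in\mathbb S$, the point $\xi$ has order $j$, and $j\|a\|\le D$.
Let $q(t)$ and $\tilde q(t)$ be $f(\pi_1(\xi t^a))$ and
$f(\pi_2(\xi t^a))$, multiplied by powers of $t$ to make them polynomials
of degree $O(\|a\|)$. They are nonzero, since $\om,\om'\notin X$, and they
have at most $\kappa=|\supp f|$ terms. Their coefficients are integers of
the $j$th cyclotomic field with bounded conjugates. So each nonzero
coefficient has modulus at least $e^{-Cj}$.

Inverting a Vandermonde matrix in the exponents of $q$ shows that
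$|q^{(i)}(\tau)|\ge e^{-CD}$ for some $i<\kappa$. Here $i\ge1$, since
$|q(\tau)|\le Ce^{-U}$. If $t$ is a root of $q$ nearest to $\tau$, then
\[
 |q^{(i)}(\tau)|\le|q(\tau)|\bigl(\deg q/|t-\tau|\bigr)^i,
\]
so $|t-\tau|\le e^{-cU}$. In the same way $\tilde q$ has a root $\tilde t$
with $|\tilde t-\tau|\le e^{-cU}$.

We show that $t=\tilde t$ by Mahler's discriminant argument \cite{Mah2}.
Let $b$ be the leading coefficient of $q\tilde q$, and let $V$ be the
Vandermonde determinant of its $l=O(\|a\|)$ distinct roots. Then
$(b^{l-1}V)^2$ is a nonzero integer of the $j$th cyclotomic field. All
conjugates of $q\tilde q$ have bounded Mahler measure, so Hadamard's
inequality bounds each conjugate of this integer by $e^{C\|a\|\log n}$. If
$t\ne\tilde t$, subtracting the corresponding rows gives an additional
factor $|t-\tilde t|^2$ in the bound for the integer itself. Taking the
norm gives $|t-\tilde t|\ge e^{-CD\log n}$, which is impossible for large
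$n$.

Thus $\xi t^a$ is a point of $X\times X$ of rank at most one, and so lies in
some $\mathcal T$. Its distance from $(\om,\om')$ is $o(1/n)$. The coset
$\mathcal T$ is defined by fixed equations $z^m=\zeta$, with $\zeta$ a root
of unity. An $n$th root of unity within $o(1/n)$ of $\zeta$ equals $\zeta$,
so $(\om,\om')\in\mathcal T$.
\end{proof}

\section{Proof of the main theorem}

\begin{proposition}\label{prop:deficit}
Let $f$ be as in Section~\ref{sec:exceptional}, and let $n$ be the exponent
of $\zd/\G$. For sufficiently large $B$,
\[
 E_\G(f,B)\le C\Bigl(\frac{N\log\delta}{\delta}+n^{1-1/(6d)}
 +\max_{\om\in\OG\smallsetminus\U(f)}\lambda(\om)\Bigr).
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:habegger} with $T=n$ and $\varepsilon=1/(6d)$, and
consider first its $O(n^{1/(6d)})$ exceptions. Those in $\OG\cap\mathcal H$
contribute $O(N/\delta)$, by \eqref{eq:liouville} and \eqref{eq:slice}.
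Those with $\lambda<n^{1-1/(3d)}$ contribute $O(n^{1-1/(6d)})$. By
Proposition~\ref{prop:repel}, only boundedly many remain.

At all other points $\lambda-C_1\mu\le C_1\log N$. Write $B=(1+C_1)B'$, so
that
\[
 (\lambda-B\log\delta)^+\le(\lambda-C_1\mu-B'\log\delta)^+
 +C_1(\mu-B'\log\delta)^+.
\]
The second term sums to at most $C_1E_\G(\Phi,B')$, which is
$O(N\log\delta/\delta)$ by Theorem~\ref{th:atoral}. By
Lemma~\ref{lem:sublevel}, the first term sums to at most
\[
 CN\int_{B'\log\delta}^\infty e^{-cy}\,dy+CN^{1-1/d}\log N.
\]
This is also $O(N\log\delta/\delta)$, since $B'$ is large and
$N\ge\delta^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $\dim\U(\fa)\le d-2$, then $\gcd\fa$ is atoral. So (1) follows from
Proposition~\ref{prop:compare} and Theorem~\ref{th:atoral}. The upper bound
in (2) follows from Propositions~\ref{prop:compare}
and~\ref{prop:riemann}.

For the rest, Proposition~\ref{prop:compare}, \eqref{eq:additive}, and
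Theorem~\ref{th:atoral} reduce the problem to estimating $S_\G(f)/N$ for
each toral irreducible factor $f$ of $\gcd\fa$. After multiplying by a
monomial, we may assume that $\supp f\subset\Lambda_f$. Restriction maps
$\OG$ onto the dual group of $\Lambda_f/(\Lambda_f\cap\G)$. So $S_\G(f)/N$
is unchanged if we replace $(\zd,\G)$ by $(\Lambda_f,\Lambda_f\cap\G)$. In
a fixed basis of $\Lambda_f$ we have
$\langle\Lambda_f\cap\G\rangle\ge c\delta$. We may therefore assume that
$\Lambda_f=\zd$. By Proposition~\ref{prop:riemann} it remains to bound
$E_\G(f,B)$.

If $d=1$, Baker's theorem \cite[Thm.~3.1]{Bak} gives $|f(\om)|\ge N^{-C}$
for $\om\in\OG\smallsetminus\U(f)$. So $E_\G(f,B)=0$ for large $B$.

If $d\ge2$, then \eqref{eq:liouville}, applied to a Galois orbit, gives
$\lambda(\om)\le C\varphi(n)$. Also $n^{1-1/(6d)}\le C\varphi(n)$. So
Proposition~\ref{prop:deficit} completes the proof of (2).

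For (3), let $\mathcal E$ consist of those $\G$ with $N\ge3$ for which some
$\om\in\OG$ satisfies
\[
 0<|f(\om)|<e^{-N/\log N}\min_I|f_I(\om)|.
\]
If $\G\notin\mathcal E$, then \eqref{eq:mu} gives
$\lambda\le N/\log N+\mu+C$ on $\OG\smallsetminus\U(f)$.
Theorem~\ref{th:atoral} for $\Phi$ gives $\mu\le CN\log\delta/\delta$
there. By Proposition~\ref{prop:deficit}, $E_\G(f,B)=o(N)$ as
$\delta\to\infty$ with $\G\notin\mathcal E$.

It remains to count the members of $\mathcal E$. Suppose that
$\sqrt x<N\le x$, with $x$ large. By Proposition~\ref{prop:polylog} there
are at most $C(\log x)^A$ possibilities for $\om$. By
\eqref{eq:liouville} the order of $\om$ is at least $cN/\log N$. Hence $\G$
has index $O(\log x)$ in the lattice $\{m:\om^m=1\}$, which leaves
$(\log x)^{O(1)}$ choices of $\G$ for each $\om$. Summing over the ranges
with endpoints $x,x^{1/2},x^{1/4},\dots$ and enlarging $A$ proves (3).
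\end{proof}

\section{Diophantine consequences}

Following Myerson \cite{Mye}, let $M_k(n)$ be the least modulus of a
nonzero sum of $k$ roots of unity of order dividing $n$. Taking norms gives
$M_k(n)\ge k^{-n}$. Habegger \cite{Hab} proved a polynomial lower bound for
$M_k(p)$ for all but $O(x^\varepsilon)$ primes $p\le x$. A slightly weaker
bound holds with far fewer exceptions.

\begin{corollary}
For every $k$ there is an $A$ such that $M_k(p)\ge\exp(-(\log p)^A)$ for
all but $O((\log x)^A)$ primes $p\le x$.
\end{corollary}

\begin{proof}
Consider primes $p>k$ in $(\sqrt x,x]$. No nonempty sum of at most $k$
roots of unity of order dividing $p$ vanishes. Discard $p$ if it is the
order of a point counted by Proposition~\ref{prop:polylog} with $T=x$, for
one of the polynomials $1+u_1+\dots+u_d$ with $2\le d<k$. For the remaining
primes, a sum of between $3$ and $k$ terms has modulus at least
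$\exp(-C(\log x)^C)$ times that of its smallest proper subsum. A sum of two
terms has modulus at least $1/p$. Induction on the number of terms, and
summation over the ranges as before, complete the proof.
\end{proof}

Finally, we identify what is needed to remove the families $\mathcal E_i$.

\begin{theorem}\label{th:equiv}
The following are equivalent:
\begin{enumerate}
\item \eqref{eq:limit} holds for every $d$ and every nonzero ideal of $R_d$;
\item for every $k$, $M_k(n)\ge e^{-o(n)}$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\om$ has order dividing $n$, then $f(\om)$ is a sum of $\|f\|_1$ roots
of unity of order dividing $2n$. So (2) makes the maximum in
Proposition~\ref{prop:deficit} $o(N)$, and the proof of
Theorem~\ref{th:main} gives (1).

Suppose that (2) fails. Then there are $\varepsilon>0$ and points of
$\mathbb S^k$, of order dividing $n_j\to\infty$, whose coordinate sums are
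nonzero and have modulus at most $e^{-\varepsilon n_j}$. Pass to a
subsequence lying in a torsion coset of the least possible dimension $d$;
clearly $d\ge1$. Identify this coset with $(\CC^\times)^d$. The points
become torsion points $\om_j$ of order $N_j\le Cn_j$. By minimality, the
lattices $\G_j=\{m:\om_j^m=1\}$ satisfy $\langle\G_j\rangle\to\infty$.

The coordinate sum becomes a nonzero Laurent polynomial whose coefficients
are cyclotomic integers. Let $f\in R_d$ be its norm. Then
$|f(\om_j)|\le Ce^{-\varepsilon n_j}$, and $f(\om_j)\ne0$ for large $j$ by
Mann's theorem. Hence $E_{\G_j}(f,B)\ge cN_j$ for large $j$. By
Propositions~\ref{prop:riemann} and~\ref{prop:compare}, \eqref{eq:limit}
fails for $\fa=(f)$.
\end{proof}

We do not know whether these statements hold. For sums of distinct roots of
unity of prime order, Cheng \cite{Che} has derived the bound in (2) from
the uniform $abc$ conjecture for number fields.

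\end{document}
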